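# Maximal functions, square functions and atoms for multi-norm Hardy spaces on nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hejna, Nagel and Ricci introduced the local multi-norm Hardy space $\mathbf h^1_{\mathbf E}(\mathbb R^d)$ by proving that square functions of two special types are $L^1$-equivalent. We prove the equivalence for every $0<p\le1$, for general Littlewood-Paley families, and on every nilpotent group whose product is compatible with the multi-norm rectangles. This includes all homogeneous groups with a doubly monotone matrix $\mathbf E$. The resulting space is also characterized by any radial maximal function, by the grand maximal function and by atoms, and multi-norm singular integrals are bounded on it. On $\mathbb R^d$ we find the exact non-degeneracy condition for a square function to characterize the space.

## 1. Introduction

Multi-norm structures arise when Calderón-Zygmund operators with $n$ different homogeneities are composed. The model case, an elliptic and a subelliptic operator, goes back to Phong and Stein [PS]. Nagel, Ricci, Stein and Wainger [NRSW] described the general algebras by means of an $n\times n$ matrix $\mathbf E$, and developed their $L^p$ theory, $1<p<\infty$, on homogeneous groups.

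The Hardy space theory has so far been Euclidean. Two homogeneities are treated by square functions in [HLLRS]. For general $n$, Hejna, Nagel and Ricci [HNR] prove that square functions built from tensor products, or from convolutions of one-parameter kernels, all define the same space $\mathbf h^1_{\mathbf E}(\mathbb R^d)$. They describe this space by atoms and by Riesz transforms. Items 2, 3, 4 and 7 of their final section leave open the following questions.

1. Does the equivalence persist for $p<1$ close to $1$?
2. Is there a characterization by radial or grand maximal functions?
3. Can the tensor product assumption be removed, and is there a simple class of square functions containing both types?
4. Does the theory extend to homogeneous groups with a doubly monotone matrix?

Theorem 2.3 answers the four questions affirmatively, in the whole range $0<p\le1$. Its statements on maximal functions and on general families are new already for $p=1$ on $\mathbb R^d$.

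The main difficulty is to control a square function by a maximal function. In one parameter, see [FS] for homogeneous groups and [CR] for local spaces on filtered groups. In product theory this was done by Gundy and Stein [GS] and Merryfield [Me], and for martingales by Brossard [Br]. Later results cover two-factor flags on Euclidean spaces [HLLW] and Heisenberg groups [CCLLO], products of two stratified groups [CFLY], and finite products of spaces of homogeneous type [LLWW].

In those multi-parameter settings the averages belonging to different parameters commute. Here they do not, and the dilations need not be automorphisms. Our main observation is that the commutator of two averages is summable in the scale of either one. Every commutator therefore removes a parameter, and this allows a Merryfield-type inequality to be proved by induction.

Several tools are adapted from earlier work. Convolutions of bumps at different scales are studied in [NRSW]. Sections 4.1 and 5 use ideas of Rychkov [Ry], Strömberg and Torchinsky [ST], and Uchiyama [U]. Lemma 6.1 is a version of a martingale inequality of G. Rey, recorded in [LLWW, Lemma 2.1]; that paper also realizes smooth averages as conditional expectations. The level set construction in Section 7 is that of Chang and Fefferman [CF].

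## 2. Definitions, results and outline

### 2.1. Scales and kernels

The coordinates of $\mathbb R^d$ are divided into blocks $\mathbf x_1,\dots,\mathbf x_n$. The coordinate $x_h$ lies in block $i(h)$ and carries an exponent $\lambda_h>0$. The matrix $\mathbf E$ is *standard*: its entries are positive and
$$e(i,i)=1,\qquad e(i,k)\le e(i,j)e(j,k),\qquad e(i,j)e(j,i)>1\quad(i\ne j).\tag{2.1}$$
A *scale* is a point of the cone
$$\Gamma=\{t\in\mathbb R_+^n:\ t_i\le e(i,j)t_j\text{ for all }i,j\}.$$
This cone is closed under the componentwise minimum $\wedge$. It contains the vectors $v_i=(e(j,i))_j$, and $t\le t_iv_i$ for $t\in\Gamma$. For $\ell\in\mathbb N^n$, the largest scale below $\ell$ is $\tilde\ell=\bigwedge_i\ell_iv_i$. We write $|t|=\max_i|t_i|$, and $t_+$ for the componentwise positive part.

Put
$$2^tx=(2^{\lambda_ht_{i(h)}}x_h)_h,\qquad R_t=2^{-t}[-1,1]^d,\qquad \varphi^{(-t)}(x)=\det(2^t)\,\varphi(2^tx).$$
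Let $\|\varphi\|_{(N)}$ be the Schwartz norms, and set $\|\varphi^{(-t)}\|_{t,N}=\|\varphi\|_{(N)}$. For a family of kernels, $\theta=O_t(\tau)$ means that $\|\theta\|_{t,N}\le C_N\tau$ for every $N$, uniformly in the family. The kernels are *localized* if they are supported in a fixed scalar multiple $CR_t$. We also use this notation for $t$ at bounded distance from $\Gamma$. A kernel has *cancellation of order $m$* in a set of variables if its moments of degree less than $m$ in those variables vanish. When no set is named, all variables are meant.

For $\ell\in\mathbb N^n$ let
$$\hat\ell_i=\max_j\frac{\ell_j}{e(j,i)},\qquad D_\ell=\Big\{k:\ \ell_k>0,\ \ell_k>\frac{\ell_j}{e(j,k)}\text{ for all }j\neq k\Big\}.$$
Then $\hat\ell\in\Gamma$. The set $\mathcal L=\{\lfloor\hat\ell\rfloor:\ell\in\mathbb N^n\}$ is the Littlewood-Paley index set of [HNR], and $D_L$ is the set of *dotted* entries of $L$.

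### 2.2. Compatible groups

Let $G$ be a simply connected nilpotent Lie group, identified with $\mathbb R^d$ by exponential coordinates in which
$$(xy)_h=x_h+y_h+\sum_{\alpha,\beta\ne0}c^h_{\alpha\beta}\,x^\alpha y^\beta,$$
the sum involving only coordinates of index less than $h$. Convolution is $f*\theta(x)=\int f(xy^{-1})\theta(y)\,dy$, and $\star$ denotes Euclidean convolution. We say that $G$ is *compatible* with $\mathbf E$ if
$$c^h_{\alpha\beta}\ne0\quad\Longrightarrow\quad\sum_k\frac{(\alpha_k+\beta_k)\lambda_k}{e(i(h),i(k))}\ge\lambda_h.\tag{2.2}$$

On $\Gamma$ we have $t_j\ge t_i/e(i,j)$, with equality for all $j$ at the scale $(1/e(i,j))_j$. So (2.2) holds exactly when the laws $2^t((2^{-t}x)(2^{-t}y))$, $t\in\Gamma$, have bounded coefficients. Equivalently, $R_tR_t\subset CR_t$ uniformly in $t$. *Rescaling to $t=0$* means passing to this law.

The group $\mathbb R^d$ is compatible with every standard matrix. Suppose next that $G$ is homogeneous with automorphic exponents $\lambda_1\le\dots\le\lambda_d$, and that the blocks are consecutive intervals. Then (2.2) holds whenever $e(i,j)\le1$ for $i\geq j$. In particular it holds for *doubly monotone* matrices, whose rows are nondecreasing and whose columns are nonincreasing.

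Compatibility is assumed from now on. Constants $c,C$ that occur in exponents depend only on $G$, $\mathbf E$ and the $\lambda_h$. We also fix a sufficiently large number $\rho$ depending only on these data.

### 2.3. Square functions and maximal functions

Let $\nu(\xi)$ be the least scale $t$ such that $2^{-t}\xi\in[-1,1]^d$. In the notation of [HNR], $2^{\nu_i(\xi)}\sim1+\widehat N_i(\xi)$. Fourier transforms are always Euclidean.

**Definition 2.1.** For $\ell\in\mathbb N^n$, a kernel $\theta$ is an *$\ell$-molecule of exponent $\varepsilon>0$* if
$$\theta=O_{\tilde\ell}(1),\qquad|\widehat\theta(\xi)|\le C2^{-\varepsilon|\ell-\nu(\xi)|}.$$
A family $\Xi=\{\Xi_{\ell,\omega}\}$, measurable in a parameter $\omega$ from a probability space, is *admissible* if the $\Xi_{\ell,\omega}$ are $\ell$-molecules, uniformly, for some $\varepsilon>0$. It is *non-degenerate* if
$$\sum_\ell\int\Xi_{\ell,\omega}*\Xi'_{\ell,\omega}\,d\omega=\delta_0,\tag{2.3}$$
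either with $\Xi'_{\ell,\omega}=\delta_0$ or with some kernels $\Xi'_{\ell,\omega}=O_{\tilde\ell}(1)$.

The parameter $\omega$ may be absent, and families indexed by $\mathcal L$ are extended by zero. By Lemma 3.4(a), the families of tensor and convolution type in [HNR] are admissible and non-degenerate. So is every family $\Xi_L=O_L(1)$, $L\in\mathcal L$, with integral zero in each dotted block and with $\sum_L\Xi_L=\delta_0$.

For $f\in\mathcal S'$ define the square function and its Plancherel-Pólya variant by
$$S_\Xi f=\Big(\sum_\ell\int|f*\Xi_{\ell,\omega}|^2d\omega\Big)^{1/2},\qquad S^{\rm PP}_\Xi f(x)=\Big(\sum_\ell\sup_{\omega,\ y\in\rho R_{\tilde\ell}}|f*\Xi_{\ell,\omega}(xy)|^2\Big)^{1/2}.$$
The radial and grand maximal functions are
$$M_\varphi f=\sup_{t\in\Gamma}|f*\varphi^{(-t)}|,\qquad M_N^*f=\sup_{t\in\Gamma}\ \sup_{\|\theta\|_{t,N}\le1}|f*\theta|.$$

### 2.4. Atoms

**Definition 2.2.** A *pre-atom* of scale $L\in\mathcal L$ on the rectangle $z(\rho R_L)$ is a function of the form $x\mapsto\vartheta(2^L(z^{-1}x))$. Here $\vartheta$ is smooth, is supported in $[-\rho,\rho]^d$, satisfies $\|\vartheta\|_{C^m}\le1$, and has cancellation of order $m$ in $\mathbf x_k$ for each $k\in D_L$.

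A *$(p,m)$-atom* is a sum $a=\sum_jc_ja_j$ of pre-atoms of scales $L_j$, on rectangles $R^j$ contained in an open set $\Omega$ of finite measure, such that
$$\sum_{L\in\mathcal L}\Big\|\sum_{j:\,L_j=L}|c_j|\mathbf 1_{R^j}\Big\|_2^2\le|\Omega|^{1-2/p}.\tag{2.4}$$

The sum defining an atom converges in $L^2$; see Section 7.2. Let $\|f\|_{p,m}$ be the infimum of $(\sum|\mu_j|^p)^{1/p}$ over all expansions of $f$ as a series of $(p,m)$-atoms with coefficients $\mu_j$, converging in $\mathcal S'$.

### 2.5. Main results

**Theorem 2.3.** *Let $G$ be compatible with $\mathbf E$ and let $0<p\le1$. There is an integer $N_p$ with the following property. If $\Xi$ is admissible and non-degenerate, $\varphi\in\mathcal S$ has $\int\varphi\ne0$, and $N,m\ge N_p$, then for all $f\in\mathcal S'$*
$$\|S_\Xi f\|_p\sim\|S^{\rm PP}_\Xi f\|_p\sim\|M_\varphi f\|_p\sim\|M^*_Nf\|_p\sim\|f\|_{p,m}.$$

We denote by $\mathbf h^p_{\mathbf E}(G)$ the space on which these quantities are finite. For $p=1$ and $G=\mathbb R^d$ it is the space of [HNR].

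**Theorem 2.4.** *Let $\Theta$ be any admissible family and let $0<p\le1$.*

(a) *We have $\|S_\Theta f\|_p\lesssim\|f\|_{\mathbf h^p_{\mathbf E}}$, and $f\mapsto f*\mathcal K$ is bounded on $\mathbf h^p_{\mathbf E}(G)$ for $\mathcal K=\sum_\ell\int\Theta_{\ell,\omega}\,d\omega$.*

(b) *If $G=\mathbb R^d$, then $\|S_\Theta f\|_p\sim\|f\|_{\mathbf h^p_{\mathbf E}}$ holds for all $f\in\mathcal S'$ if and only if*
$$\inf_\xi\sum_\ell\int|\widehat\Theta_{\ell,\omega}(\xi)|^2d\omega>0.$$

By [HNR, Section 3], every multi-norm kernel in the class $\mathcal P_0(\mathbf E)$ is a sum over $L\in\mathcal L$ of kernels $O_L(1)$ with integral zero in each dotted block. So (a) applies to all these kernels.

Section 3 contains the convolution estimates, and Section 4 two reproducing formulas. Section 5 compares square functions with each other, and maximal functions with each other. Section 6 passes from maximal functions to square functions. Section 7 returns by way of atoms, and Section 8 assembles the proofs.

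## 3. Convolution estimates

### 3.1. Dotted entries

The following facts are in [HNR, Section 3]. We include a short proof.

**Lemma 3.1.** *The sets*
$$\mathcal T_L=\{\ell\in\mathbb N^n:\ \ell_k=L_k\text{ for }k\in D_L,\ \ell_i\le L_i\text{ for }i\notin D_L\},\qquad L\in\mathcal L,$$
*partition $\mathbb N^n$. For $0\ne L\in\mathcal L$ and $u\in\Gamma$,*
$$|(L-u)_+|\le C\max_{k\in D_L}(L_k-u_k)_+.$$

*Proof.* Let $\ell\ne0$. Suppose the maximum defining $\hat\ell_i$ is attained at $k\notin D_\ell$. Then $\ell_k\le\ell_j/e(j,k)$ for some $j\ne k$, and the maximum is also attained at $j$. This process cannot cycle, because by (2.1) the product of the entries of $\mathbf E$ along a cycle exceeds $1$. Hence $\hat\ell_i=\max_{k\in D_\ell}\ell_k/e(k,i)$.

It follows from this and (2.1) that, if $\ell'\le\hat\ell$ agrees with $\ell$ on $D_\ell$, then $\widehat{\ell'}=\hat\ell$ and $D_{\ell'}=D_\ell$. This gives the partition. The inequality follows from $u_i\ge u_k/e(k,i)$. ∎

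### 3.2. Products and commutators

Let $\theta_j=O_{t^j}(1)$ for $1\le j\le r$, and let $u=\bigwedge_jt^j$. A *product of scale $u$* is a kernel obtained by convolving the $\theta_j$ in any order, each time with $*$ or $\star$. Boundedly many additional factors $\delta_y$ with $y\in CR_u$ are allowed.

**Lemma 3.2.** *A product $T$ of scale $u$ is $O_u(1)$, and it is localized if its factors are. If $\theta_j$ has cancellation of order $m$ in the variables $x_h$, $h\in H$, then*
$$T=O_u\big(2^{-cm\min_{h\in H}(t^j-u)_{i(h)}}\big).$$
*In both estimates, each norm of $T$ is controlled by the product of suitable norms of the factors.*

*Proof.* Rescale to $u=0$. Then $T$ is the push-forward of $\bigotimes_j\theta_j$ under a polynomial map $P(x^1,\dots,x^r)$ with bounded coefficients. Moreover $P_h-\sum_jx^j_h$ depends only on coordinates of index less than $h$.

For each $h$ choose a $j$ with $t^j_{i(h)}=0$, and call $x^j_h$ *coarse*. Call the other variables *fine*, and collect them in a vector $w$. The equation $P=z$ can be solved recursively for the coarse variables. The solution $Q(z,w)$ is a polynomial with bounded coefficients and has Jacobian $1$ in $z$.

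Write $\theta_j=\varphi_j^{(-t^j)}$ and $\Phi=\bigotimes_j\varphi_j$. Let $\Lambda$ multiply each fine variable $x^j_h$ by $2^{-\lambda_ht^j_{i(h)}}\le1$. Listing the coarse variables first, we have
$$T(z)=\int\Phi\big(Q(z,\Lambda y),y\big)\,dy.\tag{3.1}$$
Since $z=P(Q,\Lambda y)$, we have $1+|z|\le C(1+|Q|+|y|)^C$. The first assertions follow.

For the second estimate we may assume that the minimum is positive, so that the $x^j_h$ with $h\in H$ are fine. By Hadamard's lemma, $\Phi$ is a sum of derivatives $\partial_y^\alpha\Phi_\alpha$ of order $m$ in these variables, with the $\Phi_\alpha$ controlled in $\mathcal S$. Put $F(w,y)=\Phi_\alpha(Q(z,w),y)$. Integration by parts gives
$$\int(\partial_y^\alpha F)(\Lambda y,y)\,dy=(-1)^m\int\big((\Lambda\partial_w)^\alpha F\big)(\Lambda y,y)\,dy.$$
The right side contains the required factor and is estimated as before. ∎

We use two special cases. If a factor of scale $\ell_iv_i$ has cancellation of order $m$, then, because $u\le u_iv_i$,
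$$T=O_u(2^{-cm(\ell_i-u_i)}).\tag{3.2}$$
If a factor of scale $L\in\mathcal L$ has cancellation of order $m$ in each dotted block, Lemma 3.1 gives
$$T=O_u(2^{-cm|L-u|}).\tag{3.3}$$
Several estimates for the same $T$ can be combined by taking a geometric mean.

**Lemma 3.3.** *If $\theta=O_t(1)$ and $\eta=O_s(1)$, then*
$$[\theta,\eta]=\theta*\eta-\eta*\theta=O_{t\wedge s}(\Delta(t,s)),\qquad \Delta(t,s)=\sum_{j=1}^n2^{-c|t_j-s_j|}.$$
*Moreover $\sup_{t}\sum_{k\in\mathbb N}\Delta(t,kv_i)<\infty$ for each $i$.*

*Proof.* Let $u=t\wedge s$. Fix a monomial $x^\alpha y^\beta$ occurring in $(xy)_h$, and let $j=i(h)$. Put $a=\sum_k\alpha_k\lambda_k/e(j,i(k))$, and define $b$ from $\beta$ in the same way. Then $a,b>0$, and $a+b\ge\lambda_h$ by (2.2). Normalize $x$, $y$ and $xy$ at the scales $t$, $s$ and $u$. The coefficient of the monomial is then at most a constant times
$$2^{\lambda_hu_j-at_j-bs_j}\le2^{-a(t_j-u_j)-b(s_j-u_j)}\le\Delta(t,s).$$

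Rescale to $u=0$ and write $xy=x+y+r(x,y)$. For $0\le\tau\le1$, let $T_\tau$ be the push-forward of $\theta\otimes\eta$ under $x+y+\tau r(x,y)$. Then $\partial_\tau T_\tau=-\sum_h\partial_hT_{\tau,h}$, where $T_{\tau,h}$ is the push-forward of $r_h\cdot(\theta\otimes\eta)$. The proof of Lemma 3.2 applies to these maps and gives $T_{\tau,h}=O_u(\Delta(t,s))$.

Hence $\theta*\eta-\theta\star\eta=O_u(\Delta(t,s))$. The same holds with the factors interchanged, and $\star$ is commutative. The last assertion holds because all entries of $v_i$ are positive. ∎

### 3.3. Molecules

We use two elementary facts. First, if $\theta=O_t(1)$, then for every $M$
$$|\widehat\theta(\xi)|\le C_M2^{-M|(\nu(\xi)-t)_+|}.\tag{3.4}$$
Second, interpolation of Schwartz norms gives
$$\theta=O_t(1)\ \text{ and }\ \|\widehat\theta\|_\infty\le\tau\quad\Longrightarrow\quad\theta=O_t(\tau^{2/3}).\tag{3.5}$$

**Lemma 3.4.** (a) *The following are $\ell$-molecules of exponent $cm$:*

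- *for $\ell\in\mathcal L$, a kernel $O_\ell(1)$ with cancellation of order $m$ in each dotted block;*
- *a product of kernels $\theta_i=O_{\ell_iv_i}(1)$, $1\le i\le n$, in which $\theta_i$ has cancellation of order $m$ whenever $\ell_i>0$. If $\ell\in\mathcal L$, this is needed only for $i\in D_\ell$.*

(b) *Let $\theta$ be an $\ell$-molecule of exponent $\varepsilon$, and let $m\geq1$. Then $\theta=\sum_L\theta_L$, summed over $L\in\mathcal L$ with $L\le\tilde\ell+C$, where $\theta_L=O_L(2^{-\varepsilon|\ell-L|/2})$. Each $\theta_L$ has cancellation of order $m$ in each dotted block, and is localized if $\theta$ is.*

(c) *If a product $T$ of scale $u$ has an $\ell$-molecule of exponent $\varepsilon$ as a factor, then $T=O_u(2^{-\varepsilon|\ell-u|/6})$.*

*Proof.* (a) Take $\eta\in\mathcal S$ with $\widehat\eta=1$ on $[-1,1]^d$. By (3.2), (3.3) and Lemma 3.1,
$$|\widehat\theta(\xi)|\le\|\theta\star\eta^{(-\nu(\xi))}\|_1\lesssim2^{-cm|(\ell-\nu(\xi))_+|}.$$
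Combine this with (3.4).

(b) Let $J=\lceil\tilde\ell\rceil$. On each block take a smooth function supported in the unit cube, with integral $1$ and with vanishing moments of degrees $1,\dots,m-1$. Let $\phi^i_j$ be its rescaling to scale $j$ if $0\le j<J_i$. Put $\phi^i_j=\delta_0$ for $j\ge J_i$, and $\phi^i_{-1}=0$. Define
$$\Psi_L=\bigotimes_{k\in D_L}(\phi^k_{L_k}-\phi^k_{L_k-1})\otimes\bigotimes_{i\notin D_L}\phi^i_{L_i},\qquad\theta_L=\theta\star\Psi_L.$$
By Lemma 3.1, $\sum_L\Psi_L=\delta_0$, and $\Psi_L=0$ unless $L\le\tilde\ell+C$. The cancellation and support properties are clear.

In each block, either $\Psi_L$ is smooth at scale $L_i$, or $|L_i-\tilde\ell_i|\le C$. Hence $\theta_L=O_L(1)$. We also have $|\widehat\theta_L|\lesssim|\widehat\theta|$ and
$$|\ell-L|\le|\ell-\nu(\xi)|+|(\nu(\xi)-L)_+|+C.$$
So (3.4) gives $\|\widehat\theta_L\|_\infty\lesssim2^{-3\varepsilon|\ell-L|/4}$, and (3.5) concludes.

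(c) Expand the molecule by (b), with $cm\ge\varepsilon$. The term containing $\theta_L$ is a product of some scale $u_L\le u+C$, and $|\ell-u|\le|\ell-L|+|L-u_L|+C$. By (3.3),
$$\|T\|_1\lesssim\sum_L2^{-\varepsilon|\ell-L|/2-\varepsilon|L-u_L|}\lesssim2^{-\varepsilon|\ell-u|/4}.$$
Since $T=O_u(1)$, (3.5) applies. ∎

In particular, (c) shows that the series (2.3), convolved with a Schwartz function, converges absolutely in $\mathcal S$. The same is true of the series for $\mathcal K$ in Theorem 2.4, so $f*\mathcal K$ is defined for $f\in\mathcal S'$.

### 3.4. The strong maximal operator

Let $\langle y\rangle_t=1+\min\{k\ge0:y\in(R_t)^k\}$. This weight is symmetric and submultiplicative. The identity $y=(y/k)^k$ and the triangular form of the law give, for $u\le t$,
$$c(1+|2^ty|)^c\le\langle y\rangle_t\le C(1+|2^ty|),\qquad\langle y\rangle_u\le\langle y\rangle_t\le C2^{C|t-u|}\langle y\rangle_u.\tag{3.6}$$
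Put $\chi_t=|R_t|^{-1}\langle\cdot\rangle_t^{-\gamma_0}$ and $\mathcal Mf=\sup_{t\in\Gamma}|f|*\chi_t$. Then $|f*\theta|\lesssim\mathcal Mf$ whenever $\theta=O_t(1)$.

**Lemma 3.5.** *If $\gamma_0$ is large, $\mathcal M$ is bounded on $L^q(\ell^s)$ for $1<q,s<\infty$.*

*Proof.* Fix $i$, and let $K\geq2$ bound the degree of the law. Put $V_r=R_{\log_2(1/r)v_i}$ for $r\le1$, and $V_r=\{y:|y_h|\le r^{K^h}\text{ for all }h\}$ for $r\ge1$. These sets are symmetric, increasing and doubling, and $V_rV_r\subset V_{Cr}$. So the $xV_r$ are the balls of a space of homogeneous type. On every such space the Hardy-Littlewood operator is bounded on $L^q(\ell^s)$ [GLY]. Call this operator $\mathcal M_i$.

For $\kappa\ge1$ let $\beta^\kappa_t=|R_t|^{-1}\mathbf 1_{\kappa R_t}$. Since $\kappa R_{\tau v_i}\subset V_{C\kappa^C2^{-\tau}}$, we have $|f|*\beta^\kappa_{\tau v_i}\lesssim\kappa^C\mathcal M_if$. Next, $t=\bigwedge_it_iv_i$. Formula (3.1), restricted to $|y|\le1$, therefore gives
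$$\beta^\kappa_t\lesssim\beta^{\kappa'}_{t_1v_1}*\dots*\beta^{\kappa'}_{t_nv_n},\qquad\kappa'=C\kappa^C.$$
Finally $\chi_t\lesssim\sum_{j\ge0}2^{-c\gamma_0j}\beta_t^{2^j}$. Thus $\mathcal Mf\lesssim\mathcal M_n\cdots\mathcal M_1f$. ∎

## 4. Calderón reproducing formulas

### 4.1. Formulas with many vanishing moments

**Lemma 4.1.** *Fix $m$ and $i$, and let $t_k=t+kv_i$ with $t\in\Gamma$. There are localized kernels $\phi_k,A_{k,\omega},B_{k,\omega}=O_{t_k}(1)$, with $\omega$ in a finite probability space, such that*
$$\delta_0=\phi_j*\phi_j+\sum_{k>j}\int A_{k,\omega}*B_{k,\omega}\,d\omega\qquad(j\ge0).\tag{4.1}$$
*The $A_{k,\omega}$ and $B_{k,\omega}$ have cancellation of order $m$. All bounds are uniform in $t$, and the support bounds are independent of $m$.*

*Proof.* Take $\phi\in C_c^\infty$ supported in the unit cube, with integral $1$ and with all other moments vanishing up to a high order. Put $\phi_k=\phi^{(-t_k)}$ and $\psi=\phi_k-\phi_{k-1}$. Then
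$$\phi_k*\phi_k-\phi_{k-1}*\phi_{k-1}=\psi*\phi_k+\phi_{k-1}*\psi,$$
and it suffices to factor the two terms on the right.

Rescale to $t_k=0$. Let $X_h$ and $\tilde X_h$ be the left- and right-invariant fields, so that $(X_h\theta)*\eta=\theta*\tilde X_h\eta$. By triangularity, $\partial_h=\sum_jX_j\circ p_{jh}$, where the $p_{jh}$ are polynomials with bounded coefficients.

A test function supported in a cube, with cancellation of order $q$, is a sum of Euclidean derivatives of order $q$ of test functions supported in that cube. It is therefore a sum $\sum_jX_j\psi_j$, where the $\psi_j$ have cancellation of order $q-C$. Iterating $M$ times, we write $\psi*\phi_k$ as a finite sum of terms
$$\psi_J*\tilde X_{j_M}\cdots\tilde X_{j_1}\phi_k.$$

Give $x_h$ the weight $K^h$, with $K$ as in Lemma 3.5. Each $\tilde X_j$ is divergence free and lowers the weighted degree of polynomials. So the second factor has cancellation of order $m$ if $M$ is large. The first has it if $\phi$ has enough vanishing moments. The term $\phi_{k-1}*\psi$ is symmetric. ∎

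Apply the lemma with $t=0$ for each $i$, and put $A^i_0=B^i_0=\phi_0$. For $I\subset\{1,\dots,n\}$ and $\ell\in\mathbb N^I$, let $A_{\ell,\omega}$ be the convolution of the $A^i_{\ell_i,\omega^i}$ in increasing order of $i$. Let $B_{\ell,\omega}$ be the convolution of the $B^i_{\ell_i,\omega^i}$ in decreasing order. Summing from the innermost index outwards, we get
$$\delta_0=\sum_{\ell\in\mathbb N^I}\int A_{\ell,\omega}*B_{\ell,\omega}\,d\omega.\tag{4.2}$$
By (3.2), a product of scale $u$ containing $A_{\ell,\omega}$ or $B_{\ell,\omega}$ is
$$O_u(2^{-cm|\ell-u_I|}).\tag{4.3}$$
Unless stated otherwise, $I=\{1,\dots,n\}$. Then $A$ is admissible and non-degenerate.

### 4.2. A formula from martingales

Fix $i$, and let $d\omega$ be a probability measure with smooth density supported in the unit cube. Take independent $\omega_1,\omega_2,\dots$ with this law, and put $Y_k=2^{-kv_i}\omega_k$. The product $Z_k=Y_{k+1}Y_{k+2}\cdots$ converges and lies in $CR_{kv_i}$. To see this, rescale to $kv_i=0$, where the factors decrease geometrically, and argue by induction on the coordinate.

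Let $\pi_k$ be the density of $Z_k^{-1}$, so that $F*\pi_k(x)$ is the expectation of $F(xZ_k)$. Since $Z_k=Y_{k+1}Z_{k+1}$, the kernel $\pi_k$ is localized and $O_{kv_i}(1)$. For $k\ge1$ and $y=2^{-kv_i}\omega$, put
$$\pi_{k,\omega}=\pi_k*\delta_{y^{-1}},\qquad\kappa_{k,\omega}=\pi_{k,\omega}-\pi_{k-1}.$$
Then $\int\kappa_{k,\omega}=0$. Put also $\kappa_{0,\omega}=\pi_{0,\omega}=\pi_{-1}=\pi_0$.

Let $x_k=xY_1\cdots Y_k$. Then $F_k=F*\pi_k(x_k)$ is a martingale, and for $k\geq1$
$$F_k=F*\pi_{k,\omega_k}(x_{k-1}),\qquad dF_k=F_k-F_{k-1}=F*\kappa_{k,\omega_k}(x_{k-1}).\tag{4.4}$$
Write $\mathbb E$ for expectation followed by integration in $x$. Under $\mathbb E$, the pair $(x_{k-1},\omega_k)$ has distribution $dx\,d\omega$. Orthogonality of martingale differences gives
$$\|F\|_2^2=\sum_k\int\|F*\kappa_{k,\omega}\|_2^2\,d\omega.$$

Denote the kernels belonging to $v_i$ by $\pi^i$ and $\kappa^i$, and put
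$$K_{\ell,\omega}=\kappa^1_{\ell_1,\omega^1}*\dots*\kappa^n_{\ell_n,\omega^n}.$$
Iteration and polarization yield, with $\check K(x)=K(x^{-1})$,
$$\|F\|_2^2=\sum_\ell\int\|F*K_{\ell,\omega}\|_2^2\,d\omega,\qquad\delta_0=\sum_\ell\int K_{\ell,\omega}*\check K_{\ell,\omega}\,d\omega.\tag{4.5}$$
Thus $K$ is admissible and non-degenerate.

## 5. $L^p$-equivalence of square functions and of maximal functions

We say that $f$ has *order at most $q$* if $|\langle f,\psi\rangle|\le C_f\|\psi\|_{(q)}$. In that case, for $\theta=O_t(1)$,
$$|f*\theta(x)|\le C'_f\,2^{C(q+1)|t|}\langle x\rangle_0^{C(q+1)}.\tag{5.1}$$

Fix $r=p/2$ and $\gamma\ge\gamma_0/r$. Define
$$F^*_t(x)=\sup_y\frac{|F(xy)|}{\langle y\rangle_t^\gamma},\qquad I_{t,r}F(x)=\Big(\frac1{|R_t|}\int\frac{|F(xy)|^r}{\langle y\rangle_t^{\gamma r}}\,dy\Big)^{1/r},$$
and define $I_{t,1}$ in the same way with $r$ replaced by $1$. Submultiplicativity and (3.6) give
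$$(F*\theta)^*_s\lesssim2^{C\gamma|t-u|}F^*_t\qquad\text{if }\theta=O_u(1),\ u\le s\wedge t,\tag{5.2}$$
$$(F*\theta)^*_t\lesssim I_{t,1}F\le(F_t^*)^{1-r}(I_{t,r}F)^r\le(F_t^*)^{1-r}\mathcal M(|F|^r)\qquad\text{if }\theta=O_t(1).\tag{5.3}$$

### 5.1. Square functions

**Proposition 5.1.** *Let $\Xi$ and $\Theta$ be admissible, with $\Xi$ non-degenerate, and let $\mathcal K=\sum_\ell\int\Theta_{\ell,\omega}\,d\omega$. Then*
$$\|S^{\rm PP}_\Theta f\|_p+\|S_\Xi(f*\mathcal K)\|_p\lesssim\|S_\Xi f\|_p.$$
*If the right side is finite, $f$ has order at most a number $q_p$ independent of $f$ and $\Xi$.*

*Proof.* We first allow the constant to depend on the order $q$ of $f$. Let $\varepsilon$ be an exponent for both families, and put $\sigma=\varepsilon/54$. Choose $\gamma$ and $b$ large in terms of $q$ and $p$. Then take the kernels $A,B$ with $m$ large in terms of $\gamma,b,\varepsilon$. Define
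$$u_\ell=\max_\omega(f*A_{\ell,\omega})^*_{\tilde\ell},\qquad w(\ell,\ell')=2^{-b|(\ell'-\ell)_+|-\sigma|(\ell-\ell')_+|},\qquad U_\ell=\sup_{\ell'}w(\ell,\ell')u_{\ell'}.$$
By (5.1), $U_\ell$ is finite everywhere. Also $w(\ell^0,\ell)U_\ell\le U_{\ell^0}$.

*Step 1.* Let $T$ be a product containing an $\ell$-molecule and an $L$-molecule of exponent $\varepsilon$. The two may be the same factor, in which case $L=\ell$. We claim that
$$(f*T)^*_{\tilde\ell}\lesssim2^{-\sigma|L-\ell|}U_\ell.\tag{5.4}$$
Expand $f*T=\sum_{\ell'}\int(f*A_{\ell',\omega})*(B_{\ell',\omega}*T)\,d\omega$. The scale $u$ of $B_{\ell',\omega}*T$ lies below $\ell,\ell'$ and $L$. By (4.3) and Lemma 3.4(c),
$$B_{\ell',\omega}*T=O_u\big(2^{-cm|\ell'-u|/3-3\sigma|\ell-u|-3\sigma|L-u|}\big).$$
We have $|\ell'-u|\ge|(\ell'-\ell)_+|$ and $|\ell-u|\ge|(\ell-\ell')_+|$, while $|\ell-u|+|L-u|\ge|L-\ell|$. If $cm/3\ge C\gamma+b+\sigma$, (5.2) therefore bounds the term of index $\ell'$ by a constant times
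$$2^{-\sigma|L-\ell|}\,2^{-\sigma|\ell-\ell'|}\,w(\ell,\ell')u_{\ell'}.$$
Summing proves (5.4). Taking $T=\Theta_{\ell,\omega}$ and $T=\Theta_{L,\omega'}*\Xi_{\ell,\omega}$, we obtain
$$S^{\rm PP}_\Theta f+S_\Xi(f*\mathcal K)\lesssim\Big(\sum_\ell U_\ell^2\Big)^{1/2}.\tag{5.5}$$

*Step 2.* Let $h_L=(\int|f*\Xi_{L,\omega}|^2d\omega)^{1/2}$. By (2.3),
$$f*A_{\ell,\omega'}=\sum_L\int f*\Xi_{L,\omega}*\Xi'_{L,\omega}*A_{\ell,\omega'}\,d\omega.$$
Use (5.4) when $|L-\ell|>J$, and the first inequality of (5.3) otherwise. This gives
$$u_\ell\le C2^{-\sigma J/2}U_\ell+C_J\max_{|L-\ell|\le J}I_{\tilde L,1}h_L.$$
Multiply by $w(\ell^0,\ell)$, take the supremum in $\ell$, and choose $J$ large. Since $U_{\ell^0}$ is finite, the first term is absorbed, and
$$U_{\ell^0}\lesssim\sup_Lw(\ell^0,L)\,I_{\tilde L,1}h_L.$$

By (5.4), $w(\ell^0,L)(h_L)^*_{\tilde L}\lesssim U_{\ell^0}$. So (5.3), and finiteness once more, give
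$$U_{\ell^0}\lesssim\sup_Lw(\ell^0,L)\big(\mathcal M(h_L^r)\big)^{1/r}.$$
Hence $\sum_\ell U_\ell^2\lesssim\sum_L(\mathcal M(h_L^r))^{2/r}$. Lemma 3.5, on $L^2(\ell^{2/r})$, and (5.5) prove the inequality with a constant depending on $q$.

*Step 3.* Suppose $S_\Xi f\in L^p$. Apply what has been proved with $\Theta=A$, now for a large $m$ depending only on $p$. Since $S^{\rm PP}_Af\in L^p$, we have
$$\|f*A_{\ell,\omega}\|_\infty\le C_f|R_{\tilde\ell}|^{-1/p}\le C'_f2^{C|\ell|/p}.$$
By (4.3), $\|B_{\ell,\omega}*\psi\|_1\lesssim2^{-cm|\ell|}\|\psi\|_{(q_p)}$ for some $q_p$. Now (4.2) gives $|f*\psi(0)|\le C''_f\|\psi\|_{(q_p)}$. So $f$ has order at most $q_p$, and Steps 1 and 2 can be run with $q=q_p$. ∎

### 5.2. Maximal functions

**Proposition 5.2.** *Let $\int\varphi=1$, and let $f$ have order at most $q$. There is $N=N(p,q)$ such that $\|M^*_Nf\|_p\le C\|M_\varphi f\|_p$, with $C$ depending on $f$ only through $q$.*

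*Proof.* Fix $t\in\Gamma$, and use Lemma 4.1 with $t_k=t+kv_1$. Choose $\gamma$, $b$, and then $m$, large in terms of $p$ and $q$. Let $u_k$ be the maximum of $(f*A)^*_{t_k}$ over $A\in\{\phi_k,A_{k,\omega}\}$, and let
$$U_j=\sup_{k\ge j}2^{-b(k-j)}u_k.$$
This is finite by (5.1). By (4.1), Lemma 3.2 and (5.2), there is $N=N(p,q)$ such that for every $\theta\in\mathcal S$
$$(f*\theta)^*_{t_j}\lesssim\|\theta\|_{t_j,N}\,U_j.\tag{5.6}$$

Write $\varphi_j=\varphi^{(-t_j)}$. For $A\in\{\phi_k,A_{k,\omega}\}$, Lemma 3.2 gives
$$A-\varphi_{k+J}*A=\sum_{j\ge k+J}(\varphi_{j+1}-\varphi_j)*A=O_{t_k}(2^{-cJ}).$$
Hence $u_k\le C2^{-cJ}U_k+C_JI_{t_{k+J},1}(f*\varphi_{k+J})$. Multiply by $2^{-bk}$ and absorb the first term, as before. Using (5.3), and (5.6) with $\theta=\varphi_j$, we find
$$U_0\lesssim\sup_j2^{-bj}I_{t_j,1}(f*\varphi_j)\lesssim U_0^{1-r}\,\mathcal M\big((M_\varphi f)^r\big).$$
These bounds are uniform in $t$. So (5.6) gives $(M_N^*f)^r\lesssim\mathcal M((M_\varphi f)^r)$, and $\mathcal M$ is bounded on $L^2$. ∎

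## 6. From maximal functions to square functions

### 6.1. One parameter

**Lemma 6.1.** *Let $\pi,\kappa$ be the kernels of Section 4.2 for a fixed $i$. If $F$ is continuous and $H\in L^2$ has compact support, then*
$$\sum_{k\ge0}\int\|(F*\kappa_{k,\omega})(H*\pi_{k-1})\|_2^2\,d\omega\lesssim\|FH\|_2^2+\sum_{k\ge0}\int\big\|(|F*\pi_{k,\omega}|+|F*\pi_{k-1}|)(H*\kappa_{k,\omega})\big\|_2^2\,d\omega.$$

*Proof.* The term $k=0$ on the left is dominated by the same term on the right. By (4.4), the terms $1\le k\le J$ on the left add up to the finite quantity $W=\sum_{k=1}^J\mathbb E|dF_k|^2|H_{k-1}|^2$. Summation by parts gives
$$W=\sum_{k=1}^J\mathbb E(|F_k|^2-|F_{k-1}|^2)|H_{k-1}|^2\le\mathbb E|F_JH_J|^2-\sum_{k=1}^J\mathbb E|F_k|^2(|H_k|^2-|H_{k-1}|^2).$$
Now $|H_k|^2-|H_{k-1}|^2\ge2\operatorname{Re}(\bar H_{k-1}dH_k)$, and $\mathbb E|F_{k-1}|^2\bar H_{k-1}dH_k=0$. Therefore
$$\begin{aligned}W&\le\mathbb E|F_JH_J|^2+2\sum_k\mathbb E|dF_k|\,|H_{k-1}|\,(|F_k|+|F_{k-1}|)\,|dH_k|\\&\le\mathbb E|F_JH_J|^2+\tfrac12W+2\sum_k\mathbb E(|F_k|+|F_{k-1}|)^2|dH_k|^2.\end{aligned}$$
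Absorb $W/2$, use (4.4), and let $J\to\infty$. The first term tends to $\|FH\|_2^2$. ∎

### 6.2. Several parameters

For $I\subset\{1,\dots,n\}$ and $s\in\mathbb N^I$, let $K_{s,\omega}$ be the convolution of the $\kappa^i_{s_i,\omega^i}$, $i\in I$. Let $\Pi_s$ be the convolution of the $\pi^i_{s_i-1}$. Both are taken in increasing order of $i$. Put
$$\mathcal J_I(f,g)=\sum_{s\in\mathbb N^I}\int\|(f*K_{s,\omega})(g*\Pi_s)\|_2^2\,d\omega.$$

**Proposition 6.2.** *Let $I\neq\emptyset$ and $N\in\mathbb N$. If $g\in L^2$ vanishes outside a bounded set $V$, then*
$$\mathcal J_I(f,g)\le C_N\|g\|_2^2\,\sup_V(M^*_Nf)^2.$$

*Proof.* By Lemma 3.2, for each $N$ there is $N'$ such that
$$M^*_{N'}(f*\eta)(xy)\lesssim\tau\,M_N^*f(x)\qquad\text{if }\eta=O_t(\tau),\ y\in CR_t.\tag{6.1}$$
Replacing $f$ by $f*\pi^1_j$ and using Fatou's lemma, we may thus assume that $f$ is smooth. For smooth $f$ the statement also holds for $I=\emptyset$, because $|f|\lesssim M^*_Nf$.

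We argue by induction on $|I|$, for all $N$ simultaneously. Assume $M^*_Nf\le1$ on $V$. Let $i=\max I$ and $I'=I\setminus\{i\}$. For $s\in\mathbb N^{I'}$, apply Lemma 6.1 to $F=f*K_{s,\omega'}$ and $H=g*\Pi_s$. The terms $\|FH\|_2^2$ add up to $\mathcal J_{I'}(f,g)$, which is covered by induction. It remains to bound
$$\sum_{k}\int\sum_{s\in\mathbb N^{I'}}\int\big\|(f*K_{s,\omega'}*\eta_k)(g*\Pi_s*\kappa^i_{k,\omega})\big\|_2^2\,d\omega'\,d\omega,\tag{6.2}$$
where $\eta_k$ is $\pi^i_{k,\omega}$ or $\pi^i_{k-1}$.

*Step 1: reordering the factors.* Work in the convolution algebra of $G\times G$, with
$$\mathbf a_j=\kappa^j_{s_j,\omega^j}\otimes\pi^j_{s_j-1},\qquad\mathbf b=\eta_k\otimes\kappa^i_{k,\omega}.$$
The function inside the norm in (6.2) is the restriction to the diagonal of $(f\otimes g)*(\prod_{j\in I'}\mathbf a_j)*\mathbf b$. Repeated use of $\mathbf a\mathbf b=\mathbf b\mathbf a+[\mathbf a,\mathbf b]$ gives
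$$\Big(\prod_{j\in I'}\mathbf a_j\Big)\mathbf b=\sum_{P\subset I'}\mathbf b_P\prod_{j\in I'\setminus P}\mathbf a_j,\qquad\mathbf b_P=[\mathbf a_{j_1},[\dots,[\mathbf a_{j_q},\mathbf b]\dots]],\tag{6.3}$$
where $P=\{j_1<\dots<j_q\}$. Expand $\mathbf b_P$ by means of
$$[\kappa\otimes\pi,\eta\otimes\zeta]=[\kappa,\eta]\otimes(\pi*\zeta)+(\eta*\kappa)\otimes[\pi,\zeta].$$

By Lemmas 3.2 and 3.3, $\mathbf b_P$ is a sum of $2^{|P|}$ tensors $\eta\otimes\zeta$ of localized kernels with
$$\eta=O_t(\tau_1),\qquad\zeta=O_t(\tau_2),\qquad\tau_1,\tau_2\lesssim1,\qquad\tau_1\tau_2=\Delta_P(k,s_P).$$
Here $t=kv_i\wedge\bigwedge_{j\in P}s_jv_j$, and
$$\Delta_P(k,s_P)=\prod_{j\in P}\Delta\Big(kv_i\wedge\bigwedge_{j'\in P,\,j'>j}s_{j'}v_{j'},\ s_jv_j\Big).$$
Summing first in $s_{j_1}$, then in $s_{j_2}$, and so on, Lemma 3.3 gives
$$\sup_k\sum_{s_P}\Delta_P(k,s_P)<\infty.\tag{6.4}$$
Moreover, $\zeta$ is a signed sum of at most $2^{|P|}$ products, each having $\kappa^i_{k,\omega}$ as a factor.

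*Step 2: the inductive hypothesis.* The kernels $\eta,\zeta$ do not depend on the parameters $s_j,\omega^j$ with $j\in I'\setminus P$. Summing and integrating the corresponding term over those parameters gives $\mathcal J_{I'\setminus P}(f*\eta,g*\zeta)$.

The function $g*\zeta$ vanishes outside $V\cdot CR_t$. On that set, $M^*_{N'}(f*\eta)\lesssim\tau_1$ by (6.1). So by induction
$$\mathcal J_{I'\setminus P}(f*\eta,g*\zeta)\lesssim\tau_1^2\|g*\zeta\|_2^2.$$

*Step 3: orthogonality in $k$.* Put $g_l^2=\int\|g*\kappa^i_{l,\omega''}\|_2^2\,d\omega''$, so that $\sum_lg_l^2=\|g\|_2^2$. Apply (3.2) to whichever of $\check\kappa^i_l$ and $\kappa^i_k$ has the larger index. Together with $\zeta=O_t(\tau_2)$, this gives
$$\|\check\kappa^i_{l,\omega''}*\zeta\|_1\lesssim\min\{\tau_2,2^{-c|k-l|}\}.$$
Since $g=\sum_l\int g*\kappa^i_{l,\omega''}*\check\kappa^i_{l,\omega''}\,d\omega''$, it follows that
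$$\tau_1^2\|g*\zeta\|_2^2\lesssim\tau_1^2\tau_2\Big(\sum_l2^{-c|k-l|/2}g_l\Big)^2\lesssim\Delta_P(k,s_P)\sum_l2^{-c|k-l|/2}g_l^2.$$
Sum in $s_P$ by (6.4), and then in $k$. This bounds (6.2) by $C\|g\|_2^2$. ∎

**Corollary 6.3.** *For every $N$, $\|S_Kf\|_p\lesssim\|M^*_Nf\|_p$.*

*Proof.* Assume $f\ne0$, so that $M^*_Nf>0$ everywhere, and assume $M_N^*f\in L^p$. Let $\Omega_j=\{M^*_Nf>2^j\}$. Each $\Pi_\ell$ is a probability density and is $O_{\tilde\ell}(1)$. So, outside a set $\tilde\Omega_j=\{\mathcal M\mathbf 1_{\Omega_j}>c\}$ of measure at most $C|\Omega_j|$, we have
$$\sum_{k\le j}\mathbf 1_{\Omega_{k-1}\setminus\Omega_k}*\Pi_\ell=\mathbf 1_{G\setminus\Omega_j}*\Pi_\ell\ge\tfrac12\qquad\text{for all }\ell.$$
By monotone convergence, Proposition 6.2 applies to $g=\mathbf 1_{\Omega_{k-1}\setminus\Omega_k}$. Minkowski's inequality gives
$$\|S_Kf\|_{L^2(G\setminus\tilde\Omega_j)}\lesssim\sum_{k\le j}2^k|\Omega_{k-1}|^{1/2}.$$
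Therefore
$$2^{jp}|\{S_Kf>2^j\}|\lesssim2^{jp}|\Omega_j|+\Big(\sum_{k\le j}2^{(k-j)(1-p/2)}\big(2^{kp}|\Omega_{k-1}|\big)^{1/2}\Big)^2.$$
Sum in $j$ and use Young's inequality. ∎

## 7. Atomic characterization

### 7.1. Decomposition

**Proposition 7.1.** *For all $m$ large in terms of $p$, $\|f\|_{p,m}\lesssim\|S_Kf\|_p$.*

*Proof.* Use (4.2) with kernels having a very large order of cancellation. By triangularity, for each $\ell$ the sets
$$Q=z_Q\cdot2^{-\tilde\ell}[0,1)^d,\qquad z_Q\in2^{-\tilde\ell}\mathbb Z^d,$$
tile $G$. We regard each tile as labelled by its index $\ell$. Put
$$c_Q=\max_\omega\sup_Q|f*A_{\ell,\omega}|,\qquad F=\Big(\sum_Qc_Q^2\mathbf 1_Q\Big)^{1/2}.$$
Proposition 5.1 gives $\|F\|_p\lesssim\|S_Kf\|_p$, which we assume finite.

Averaging the kernels $\delta_y*B_{\ell,\omega}$ over $y\in z_Q^{-1}Q$, we obtain
$$\int\big((f*A_{\ell,\omega})\mathbf 1_Q\big)*B_{\ell,\omega}\,d\omega=c_Q|Q|\,\delta_{z_Q}*\theta_Q.$$
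By Lemma 3.4(a), $\theta_Q$ is a localized $\ell$-molecule of exponent $2b$, with $b$ as large as we wish. Lemma 3.4(b) then gives
$$f=\sum_Q\sum_{L\le\tilde\ell+C}c_{Q,L}\,a_{Q,L},\qquad|c_{Q,L}|\lesssim2^{-b|\ell-L|}c_Q,\tag{7.1}$$
where $a_{Q,L}$ is a pre-atom on $R_{Q,L}=z_Q(\rho R_L)\supset Q$.

This series converges absolutely when tested against $\psi\in\mathcal S$. Indeed, $c_Q\lesssim2^{C|\ell|/p}\|F\|_p$. Also, Taylor's formula in a dotted block and Lemma 3.1 give
$$|\langle a_{Q,L},\psi\rangle|\lesssim2^{-cm|L|}|R_L|\langle z_Q\rangle_0^{-M}\qquad\text{for every }M.$$
So the tested series is dominated by $\sum_{\ell,L}2^{C|\ell|/p-b|\ell-L|-cm|L|}<\infty$.

Let $\Omega_j=\{F>2^j\}$, and let
$$\mathcal B_j=\{Q:\ |Q\cap\Omega_j|>|Q|/2\ge|Q\cap\Omega_{j+1}|\}.$$
Each tile with $c_Q\ne0$ lies in exactly one $\mathcal B_j$. The tiles of $\mathcal B_j$ are contained in $\tilde\Omega_j=\{\mathcal M\mathbf 1_{\Omega_j}>c\}$. Hence
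$$\sum_{Q\in\mathcal B_j}c_Q^2|Q|\le2\int_{\tilde\Omega_j\setminus\Omega_{j+1}}F^2\lesssim2^{2j}|\Omega_j|.\tag{7.2}$$

Let $f_{j,k}$ be the part of (7.1) with $Q\in\mathcal B_j$ and $|\ell-L|=k$. For these terms, $|R_{Q,L}|\lesssim2^{Ck}|Q|$. Their rectangles thus lie in an open set
$$\Omega_{j,k}=\{\mathcal M\mathbf 1_{\Omega_j}>c2^{-Ck}\},\qquad|\Omega_{j,k}|\lesssim2^{2Ck}|\Omega_j|.$$
For fixed $L$ they overlap at most $C2^{Ck}$ times. By (7.2), the left side of (2.4) for $f_{j,k}$ is at most $C2^{(C-2b)k}2^{2j}|\Omega_j|$.

If $b$ is large, $f_{j,k}$ is therefore an atom multiplied by a coefficient $\mu_{j,k}\lesssim2^{-k}2^j|\Omega_j|^{1/p}$. Finally $\sum_{j,k}\mu_{j,k}^p\lesssim\|F\|_p^p$. ∎

### 7.2. Atoms belong to the Hardy space

The next proof uses exponential decay in $L^2$ away from $\Omega$, and needs no covering lemma.

**Proposition 7.2.** *Let $\varphi\in C^\infty_c$ be supported in the unit cube. If $m$ is large in terms of $p$, then $\|M_\varphi a\|_p\lesssim1$ for all $(p,m)$-atoms $a$.*

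*Proof.* Put $a_L=\sum_{L_j=L}c_ja_j$ and $g_L=\sum_{L_j=L}|c_j|\mathbf 1_{R^j}$. Fix a large $b=b(p)$. Only finitely many moments and derivatives of the pre-atoms are used below, so it suffices to take $m$ large at the end.

*Step 1: $L^2$ estimates.* Let $T$ be a kernel, and suppose that $|\vartheta^{(-L)}*T|\le\tau\chi_u$, with $u\le\hat L$, for all $\vartheta$ as in Definition 2.2. Then $|a_L*T|\lesssim\tau\,g_L*\chi_u$, and so $\|a_L*T\|_2\lesssim\tau\|g_L\|_2$.

For $T=K_{s,\omega}$, (3.2) and (3.3) allow $\tau\lesssim2^{-c|L-s|}$. By (4.5) and Young's inequality, $\sum_La_L$ converges unconditionally in $L^2$, and
$$\|a\|_2^2\lesssim\sum_L\|g_L\|_2^2\le|\Omega|^{1-2/p}.\tag{7.3}$$

For nonempty $I\subset\{1,\dots,n\}$ and $\ell\in\mathbb N^I$, put $H_\ell=\sum_{L_I=\ell}a_L$. Use (4.2) for this $I$, with a large order of cancellation. For $T=A_{\ell',\omega'}*K_{s,\omega}$ we may take, by (4.3) and a geometric mean,
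$$\tau\lesssim2^{-c|L-s|/2}\,2^{-(b+1)|L_I-\ell'|}.$$
The same argument now gives
$$\|H_\ell*A_{\ell',\omega'}\|_2^2\lesssim2^{-2(b+1)|\ell-\ell'|}\sum_{L_I=\ell}\|g_L\|_2^2.$$
Consequently the functions
$$V^I_\ell=\sum_{\ell'\in\mathbb N^I}2^{b|\ell-\ell'|}\int\mathcal M(H_\ell*A_{\ell',\omega})\,d\omega$$
satisfy $\sum_\ell\|V^I_\ell\|_2^2\lesssim|\Omega|^{1-2/p}$.

By (4.3), $B_{\ell',\omega}*\varphi^{(-t)}=O_u(2^{-b|(\ell'-t_I)_+|})$, where $u$ is its scale. If $\ell\ge t_I$, then $|\ell-t_I|\le|\ell-\ell'|+|(\ell'-t_I)_+|$. Hence (4.2) gives
$$|H_\ell*\varphi^{(-t)}|\lesssim2^{-b|\ell-t_I|}\,V^I_\ell\qquad(\ell\ge t_I).\tag{7.4}$$

*Step 2: decay away from $\Omega$.* Let $\Omega^k=\{\mathcal M\mathbf 1_\Omega>2^{-k}\}$. These sets exhaust $G$, and $|\Omega^k|\lesssim4^k|\Omega|$.

Suppose that $x\notin\Omega^k$ and $a_j*\varphi^{(-t)}(x)\ne0$, and write $L=L_j$. Then $R^j\subset x(CR_u)$ with $u=t\wedge\hat L$, so
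$$2^{-k}\ge\mathcal M\mathbf 1_\Omega(x)\gtrsim|R_L|/|R_u|\gtrsim2^{-C|(L-t)_+|}.$$
Thus, for $k\ge k_0$, only those $L$ contribute to $a*\varphi^{(-t)}(x)$ for which $L_i>t_i+c_1k$ for some $i$. Here $c_1>0$ and $k_0$ do not depend on $b$. By inclusion-exclusion,
$$a*\varphi^{(-t)}(x)=\sum_{I\ne\emptyset}(-1)^{|I|+1}\sum_{\substack{\ell\in\mathbb N^I\\ \ell_i>t_i+c_1k\text{ for all }i\in I}}H_\ell*\varphi^{(-t)}(x).$$
By (7.4), $M_\varphi a(x)\lesssim2^{-bc_1k/2}\sum_I\sup_\ell V^I_\ell(x)$. Hence
$$\|M_\varphi a\|_{L^2(G\setminus\Omega^k)}\lesssim2^{-bc_1k/2}|\Omega|^{1/2-1/p}.$$

Apply Hölder's inequality on $\Omega^{k_0}$, using (7.3) and $M_\varphi a\lesssim\mathcal Ma$, and then on each $\Omega^{k+1}\setminus\Omega^k$. We obtain
$$\|M_\varphi a\|_p^p\lesssim1+\sum_{k\geq k_0}4^k2^{-bc_1pk/2}\lesssim1$$
if $b$ is large. ∎

## 8. Proofs of the main theorems

*Proof of Theorem 2.3.* By Proposition 5.1, $\|S_\Xi f\|_p$ and $\|S^{\rm PP}_\Xi f\|_p$ are both comparable to $\|S_Kf\|_p$.

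Normalize $\int\varphi=1$, and suppose $M_\varphi f\in L^p$. By Proposition 5.2, $M^*_Nf\in L^p$ for some $N$. Corollary 6.3 gives $S_Kf\in L^p$, so $f$ has order at most $q_p$. Proposition 5.2, applied with $q=q_p$, now gives
$$\|S_Kf\|_p\lesssim\|M^*_Nf\|_p\lesssim\|M_\varphi f\|_p$$
for all $N\ge N(p,q_p)$. Since $M_\varphi f\lesssim M^*_Nf$, all these maximal functions have comparable quasi-norms.

Finally, choose $\varphi$ supported in the unit cube. Propositions 7.2 and 7.1 give
$$\|M_\varphi f\|_p\lesssim\|f\|_{p,m}\lesssim\|S_Kf\|_p,$$
which closes the circle. ∎

*Proof of Theorem 2.4.* Part (a) is contained in Proposition 5.1. For (b), put $W(\xi)=\sum_\ell\int|\widehat\Theta_{\ell,\omega}(\xi)|^2d\omega$.

Suppose $\inf W>0$. Given $J$, choose smooth cutoffs $0\le\zeta_\ell\le1$ that equal $1$ where $|\ell-\nu(\xi)|\le J$ and vanish where $|\ell-\nu(\xi)|\ge J+C$, with $\zeta_\ell(2^{\tilde\ell}\cdot)$ bounded in $\mathcal S$. Products of annular cutoffs for the $n$ dilations $2^{\tau v_i}$ have these properties. If $J$ is large, the molecular decay gives
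$$W_J=\sum_\ell\zeta_\ell\int|\widehat\Theta_{\ell,\omega}|^2d\omega\ge\tfrac12\inf W.$$
On the support of $\zeta_\ell$, only indices at bounded distance from $\ell$ contribute to $W_J$. So $\widehat{\Theta'}_{\ell,\omega}=\zeta_\ell\overline{\widehat\Theta_{\ell,\omega}}/W_J$ defines kernels that are $O_{\tilde\ell}(1)$ and satisfy (2.3). Theorem 2.3 applies.

Conversely, fix $\xi$ and $\psi\neq0$ with $\widehat\psi\in C_c^\infty$, and put $f_\tau(x)=e^{i\xi\cdot x}\psi(\tau x)$. By Lemma 3.4(c), $\widehat\Theta_{\ell,\omega}$ and its derivatives are $O(2^{-\varepsilon|\ell|/6})$ near $\xi$. Dominated convergence gives
$$\tau^{d/p}\|S_\Theta f_\tau\|_p\longrightarrow W(\xi)^{1/2}\|\psi\|_p\qquad(\tau\to0).$$
On the other hand, if $\int\varphi=1$, then $\|M_\varphi f_\tau\|_p\ge\|f_\tau\|_p=\tau^{-d/p}\|\psi\|_p$. So the equivalence of quasi-norms forces $\inf W>0$. ∎

## 9. Further comments

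1. Compatibility cannot simply be omitted. Take the Heisenberg group with coordinates $(z,u)\in\mathbb R^2\times\mathbb R$, with $n=1$ and exponents $(1,1,3)$. Rescaling to $L=0$ multiplies the commutator by $2^L$.

   Let $\vartheta$ be as in Definition 2.2, with $\int\vartheta\,du\not\equiv0$. Let $\varphi\in C_c^\infty$ have integral $1$, and let $F=\vartheta*\varphi$ in the rescaled group. Then $\int F(z,u)\,du$ is a nonzero function of $z$ that does not depend on $L$. Also $|F(z,u)|\lesssim2^{-L}/|z|$, because the integration is confined to a strip of that width. Hence $\|F\|_p^p\gtrsim2^{L(1-p)}$. For $p<1$, the maximal functions of atoms are therefore unbounded in $L^p$. We have not shown that (2.2) is necessary for every group and matrix.

2. By Plancherel's theorem, the condition in Theorem 2.4(b) says that $S_\Theta$ is bounded below on $L^2$. On a noncommutative group we do not know whether this lower bound can replace (2.3). The question is related to the inversion of multi-norm kernels; for product and flag kernels see [Sto].

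3. Our atoms are smooth and have many vanishing moments, and we have not optimized $N_p$. We do not extend to groups the estimate of [HNR] for rough atoms with first-order cancellation, or their characterization by finitely many Riesz transforms.
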